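\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{step}{STEP}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\la}{\lambda}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\far}{T^{\rm far}}

\title[Continuity of the SINR phase transition]{Continuity of the phase transition for\\ planar SINR percolation with fading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\small {\bf Abstract:} We study the signal-to-interference plus noise ratio (SINR) graph of a planar Poisson point process with bounded random powers, power-law path loss of any exponent $\alpha>2$, and Rayleigh or Rician fading. This graph has dependencies of infinite range, it is not planar, and the Harris--FKG inequality is not available for it. We prove three results. First, the set of intensities $\la$ and interference-cancellation factors $\g$ for which it percolates is open. In particular, there is no infinite cluster at the critical value of $\g$, nor at a critical intensity. Second, the percolation probability is jointly continuous in $(\la,\g)$. Third, at every percolating parameter, the network in a large box has a unique giant component, whose density is the percolation probability. The proofs are non-perturbative.}
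\end{quote}

\section{Introduction}

In Gilbert's model of a wireless network \cite{G61}, two points of a Poisson point process (PPP) are joined when they are close. In the plane its phase transition is well understood: there is no infinite cluster at the critical intensity, and above it a large box contains a unique giant component, see \cite{MR96,P03}.

The \emph{SINR graph} of Dousse, Baccelli and Thiran \cite{DBT05} takes interference into account. Two devices are joined when the signal of each, received at the other, is strong compared with the noise plus $\g$ times the sum of all other signals. By \cite{DF06}, a supercritical planar Gilbert graph still percolates when $\g>0$ is small. T\'obi\'as \cite{T20} treated Cox point processes and higher dimensions. Jahnel and T\'obi\'as \cite{JT22} allowed unbounded random powers, extended the result of \cite{DF06} to all dimensions, and excluded percolation for $\g\ge1/(2\tau)$, where $\tau$ is the SINR threshold. In wireless engineering, signals are usually also subject to random \emph{fading}, see \cite{BB09}; a percolation phase under fading is studied in \cite{V11}.

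These works show that a phase transition exists. They do so by comparison with a Gilbert graph when $\g$ is small, and by degree bounds when $\g$ is large. Neither method reaches the critical curve. They leave open whether an infinite cluster can exist on that curve, so that a positive fraction of the network loses long-range connectivity all at once. They also leave open whether every percolating network survives a slight increase of interference, and whether percolation implies a giant component in a finite network.

\medskip
For independent percolation, the first of these questions is now settled. Duminil-Copin, Sidoravicius and Tassion \cite{DST16} treated slabs. Kozma and Nitzan \cite{KN24} reduced the case of $\Z^d$ to a gluing inequality, which was proved in 2026, see \cite{BR26,O26} and the references there. Long-range models with independent edges are treated in \cite{ARPS26,P26}, and Baldasso \cite{B26} gives abstract conditions for dependent two-dimensional models. We know of no way to bring the SINR graph within these results. A new device creates some edges and destroys others, at arbitrary distances. The links into one receiver compete with each other. Edges can cross without being connected, and degrees are bounded, so that one cannot simply open all edges in a box.

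\medskip
In this paper we answer all three questions for the planar SINR graph with fading. Theorem~\ref{thm-open} states that percolation is an open condition on the parameters, Theorem~\ref{thm-cont} that the percolation probability is continuous, and Theorem~\ref{thm-giant} that finite networks have a unique giant component. To our knowledge, these are the first results on an SINR graph at criticality. They hold for every path-loss exponent for which the interference is finite. The fading may have arbitrarily small variance, but it is essential to our proofs: we do not cover the model without fading, nor dimensions $d\ge3$.

Section~\ref{sec-setting} contains the setting and the results. Our condition on the fading is given in Section~\ref{sec-ex}, with examples. Section~\ref{sec-methods} explains the methods and their origin, and Section~\ref{sec-proofs} contains the proofs.

\section{Setting and main results}\label{sec-setting}

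Let $X$ be a homogeneous PPP in $\R^2$ of intensity $\la>0$. Its points carry i.i.d.\ \emph{powers} $P_x$ with values in a compact subset of $(0,\infty)$, which we regard as part of $X$. Each ordered pair $(x,v)$ of distinct points carries a \emph{fading} variable $F_{xv}$. These variables are i.i.d., independent of $X$, and their law is \emph{admissible} in the sense of Definition~\ref{def-adm}. The \emph{path-loss function} $\ell$ is measurable, and for some $\alpha>2$ and $0<c<C<\infty$,
\[
c(1+r)^{-\alpha}\le\ell(r)\le C(1+r)^{-\alpha},\qquad r\ge0 .
\]
The signal of $x$ at $v$ is $S_{xv}=P_xF_{xv}\ell(|x-v|)$. Fix the noise $N_o>0$ and the threshold $\tau>0$, and let $\g>0$. We say that $v$ \emph{hears} $x$ if
\begin{equation}\label{SINR}
S_{xv}>\tau\Big(N_o+\g\sum_{y\in X\setminus\{x,v\}}S_{yv}\Big).
\end{equation}
The \emph{SINR graph} $G$ has vertex set $X$, and two points are adjacent if each hears the other. For $F_{xv}\equiv1$ this would be the graph of \cite{JT22}. The \emph{percolation probability} is
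\[
\theta(\la,\g)=\la^{-1}\,\E\,\#\{x\in X\cap[0,1]^2\colon x\text{ lies in an infinite cluster of }G\},
\]
that is, the probability that a typical device lies in an infinite cluster. It is non-increasing in $\g$, but no monotonicity in $\la$ is to be expected. The \emph{critical interference-cancellation factor} is $\g(\la)=\sup\{\g>0\colon\theta(\la,\g)>0\}$, with $\sup\varnothing=0$.

\begin{theorem}\label{thm-open}
The set $\{(\la,\g)\colon\theta(\la,\g)>0\}$ is a non-empty open subset of $(0,\infty)\times(0,1/(2\tau))$. In particular, $\theta(\la,\g(\la))=0$ whenever $\g(\la)>0$, and for fixed $\g$ there is no infinite cluster at any boundary point of the set of percolating intensities.
\end{theorem}

Thus the network loses its infinite cluster continuously, whether this is caused by too few devices, by too many, or by poor interference cancellation. More precisely, we have the following.

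\begin{theorem}\label{thm-cont}
The function $\theta$ is continuous on $(0,\infty)^2$.
\end{theorem}

Write $\Lambda_r=[-r,r]^2$. Let $G_L$ be the SINR graph of the finite network $X\cap\Lambda_L$, so that only points of $\Lambda_L$ interfere. Let $n_1(L)\ge n_2(L)$ be the sizes of its two largest clusters.

\begin{theorem}\label{thm-giant}
For all $\la,\g>0$, in probability as $L\to\infty$,
\[
\frac{n_1(L)}{\la|\Lambda_L|}\to\theta(\la,\g),\qquad\frac{n_2(L)}{\la|\Lambda_L|}\to0 .
\]
\end{theorem}

\section{Admissible fading and examples}\label{sec-ex}

\begin{defn}\label{def-adm}
The law of a random variable $F\ge0$ is \emph{admissible} if it has a positive density $f$ on $[0,\infty)$ such that $\log f$ is Lipschitz continuous, and if for some $c_0>0$,
\begin{equation}\label{hazard}
\P(F>x+y)\le e^{-c_0y}\,\P(F>x),\qquad x,y\ge0 .
\end{equation}
\end{defn}

The basic example is \emph{Rayleigh fading}, where $F$ is exponentially distributed. More generally, \emph{Rician fading} with factor $K\ge0$ has the density
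\[
f(x)=(K+1)e^{-K-(K+1)x}I_0\big(2\sqrt{K(K+1)x}\big),
\]
where $I_0$ is the modified Bessel function. Since $0\le I_0'(y)/I_0(y)\le\min\{1,y/2\}$, the derivative of $\log f$ is bounded and tends to $-(K+1)$ at infinity. Hence the hazard rate is bounded away from zero, which is \eqref{hazard}. This law has mean $1$ and variance $(2K+1)/(K+1)^2$, so admissible laws come arbitrarily close to the absence of fading. The usual path-loss functions $\min\{1,r^{-\alpha}\}$ and $(1+r)^{-\alpha}$ satisfy our assumption.

\section{Methods and discussion}\label{sec-methods}

\subsection{Strategy of proof for Theorem~\ref{thm-open}}
We show that $\theta>0$ implies a finite-size criterion. The outline is that of \cite{DST16}. The square-root trick produces paths to prescribed segments, these paths are forced to cross, and a local modification along a lexicographically minimal path shows that crossing paths are connected. The choice of scales in Section~\ref{sec-seeds} is also taken from there. Three ingredients are needed to carry this out for the SINR graph.

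First, we need a substitute for the Harris inequality. We show that $G$ is exactly a Bernoulli bond percolation on another random graph (Lemma~\ref{lem-thin}). Given that graph, Harris' inequality applies. We then show that $\sqrt{-\log}$ of the conditional probability of any decreasing event has bounded variance (Proposition~\ref{prop-FKG}). The idea of controlling the environment by the squared influences of the independent bits goes back to work on quenched Voronoi percolation \cite{AGMT16}. We bound these influences by the entropy argument of \cite{IMR14}.

Second, we need a local modification of uniformly bounded cost. Two paths might cross only at atypical places, under a long edge or in a dense clump of devices, where new links are very unlikely. We therefore empty a ball of random radius $R$ and rebuild the paths with relays. The radius is chosen so that emptying the ball gains a factor $e^{R^2}$, while the rebuilding, including its effect on all distant receivers, costs only $e^{o(R^2)}$ (Proposition~\ref{prop-glue}).

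Third, the criterion has to be local. We replace the interference from beyond distance $n$ by its mean plus a margin $n^{-\alpha/2}$. For every $\alpha>2$, this changes the law of the graph in a box of side length of order $n$ by $o(1)$ in total variation. The margin is controlled by an exponential Markov inequality and a Peierls argument, as in \cite{DF06,JT22}.

\subsection{Strategy of proof and discussion for Theorems~\ref{thm-cont} and~\ref{thm-giant}}
Both follow from the finite-size criterion, whose error probability can be made arbitrarily small.

The estimates for a single receiver and Proposition~\ref{prop-FKG} do not use planarity. We need it only to force two paths to cross. Fading is used throughout: given $X$, it makes the sets of devices heard at different receivers independent, with laws that depend smoothly on the interference. We expect the theorems to hold without fading and in all dimensions, but this remains open.

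\section{Proofs}\label{sec-proofs}

We write $B_r(x)$ for the closed disc of radius $r$ around $x$, $o$ for the origin, and $G[D]$ for the subgraph induced on $X\cap D$. Edges are identified with line segments. The constants $c,C\in(0,\infty)$ may depend on the parameters of the model, including $\la$ and $\g$, and may change from line to line. We use the multivariate Mecke formula and the Poincar\'e inequality for PPPs, see \cite[Theorems 4.4 and 18.7]{LP18}.

\subsection{A single receiver}\label{sec-receiver}
Put $u=\tau N_o/(1+\tau\g)$, $b=\tau\g/(1+\tau\g)$ and $T_v=\sum_{x\ne v}S_{xv}$. By \eqref{SINR}, the set of points heard by $v$ is
\[
H(v)=\{x\colon S_{xv}>u+bT_v\}.
\]
It has at most $k=\lceil1/b\rceil-1$ elements. Note that $kb<1$, and that $k\ge3$ if and only if $\tau\g<1/2$. Given $X$, the sets $H(v)$ are independent.

To study their laws, let $a_*$ be an upper bound for the numbers $a_{xv}=P_x\ell(|x-v|)$. Let $(a_i)$ be a summable family in $(0,a_*]$, let $F_i$ be independent fading variables, and put $S_i=a_iF_i$, $T=\sum_iS_i$ and $\bar a=\sum_ia_i$. For $s\ge0$ and a finite set $A$ of indices, define
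\begin{gather*}
H_s=\{i\colon S_i>u+s+bT\},\qquad W(A)=\sum_{i\in A}1/a_i,\\
\pi_s(A)=\P(H_s=A),\qquad q_s(A)=\P(H_s\supseteq A).
\end{gather*}
The constants in the next two lemmas do not depend on $(a_i)$, $A$ or $s,s'\ge0$.

\begin{lem}\label{lem-receiver}
The following hold.
\begin{enumerate}
\item[(a)] $\P(i\in H_s)\le Ce^{-c/a_i}$ and $\E\big[W(H_s)^2e^{cW(H_s)}\big]\le Ce^{-c\bar a}$.
\item[(b)] $q_s(A)\le C\pi_s(A)$ and $\sum_{i\notin A}q_s(A\cup\{i\})/a_i\le Cq_s(A)$.
\item[(c)] $e^{-Cs'W(A)}q_s(A)\le q_{s+s'}(A)\le q_s(A)$.
\item[(d)] $e^{-Cs'W(A)}\pi_s(A)\le\pi_{s+s'}(A)\le\min\{C,\,1+Cs'(1+W(A))\}\,\pi_s(A)$.
\item[(e)] If $k\ge3$ and $1\le|A|\le3$, then
\[
-\log\pi_0(A)\le CW(A)+C\sum_i\log(1+a_iW(A)).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $i\in H_s$, then $S_i>u+b(T-S_i)$. By \eqref{hazard},
\[
\P(i\in H_s)\le e^{-c_0u/a_i}\,\E\big[e^{-c_0b(T-S_i)/a_*}\big]\le Ce^{-c_0u/a_i-c\bar a}.
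\]
If $H_s\neq\varnothing$, then $W(H_s)\le k/a_i$ for some $i\in H_s$. Summing over $i$ bounds the expectation in (a) by $C\bar ae^{-c\bar a}$, provided that the constant in its exponent is small.

(b) For $\vartheta\ge u$, \eqref{hazard} gives
\begin{equation}\label{lower}
\P(S_i>\vartheta)\le e^{-c_0\vartheta/(2a_i)}\,\P(S_i>u/2)\le Ce^{-c/a_i-c\vartheta}\,\P(u/2<S_i\le u).
\end{equation}
Condition on $(S_i)_{i\in A}$, and let $T'=\sum_{i\notin A}S_i$. The event $H_s\supseteq A$ then has the form $T'<t_0$, so it is preserved when signals outside $A$ are lowered. Let $\rho$ be the law of $(S_i)_{i\notin A}$ restricted to this event, and $|\rho|$ its mass. Fix $T_0\ge0$. If $T'\ge T_0$ and $i\in H_s\setminus A$, then $S_i$ exceeds $\vartheta_i=\max\{u+b(T'-S_i),bT_0\}$, which does not depend on $S_i$. At most $2T'/u$ signals outside $A$ lie in $(u/2,u]$. Hence \eqref{lower} yields
\begin{align*}
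\sum_{i\notin A}\frac{\rho(i\in H_s,\,T'\ge T_0)}{a_i}
&\le C\int\sum_{i\notin A}\mathbf 1\{u/2<S_i\le u\}\,e^{-c\vartheta_i}\,d\rho\\
&\le C|\rho|\,\sup_{x\ge0}\,xe^{-c\max\{x,T_0\}}.
\end{align*}
The choice $T_0=0$ proves the second claim. For a large constant $T_0$, we get $\rho(H_s\ne A,\,T'\ge T_0)\le|\rho|/2$.

If $T'<T_0$, at most $T_0/u$ signals outside $A$ exceed $u$. Lowering all of them into $(u/2,u]$ results in $H_s=A$ and $T'<T_0$. Given the result, there are at most $2^{2T_0/u}$ possibilities for the set of lowered signals. So \eqref{lower} gives $\rho(T'<T_0)\le C\rho(H_s=A)$. Altogether $|\rho|\le C\rho(H_s=A)$, which proves the first claim.

(c) We may assume that $|A|\le k$. Adding $s'/(1-|A|b)$ to each $S_i$ with $i\in A$ maps the event $H_s\supseteq A$ into the event $H_{s+s'}\supseteq A$. Since $\log f$ is Lipschitz, this shift changes the density by a factor of at least $e^{-Cs'W(A)}$.

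(d) Since $H_{s+s'}\subseteq H_s$, parts (b) and (c) give
\[
\pi_{s+s'}(A)\ge\pi_s(A)-\big(q_s(A)-q_{s+s'}(A)\big)\ge(1-Cs'W(A))\,\pi_s(A).
\]
They also give $\pi_{s+s'}(A)\ge cq_{s+s'}(A)\ge ce^{-Cs'W(A)}\pi_s(A)$. Use the first bound when $s'W(A)$ is small, and the second otherwise. In the other direction, $\pi_{s+s'}(A)\le q_s(A)\le C\pi_s(A)$, and
\begin{align*}
\pi_{s+s'}(A)-\pi_s(A)&\le\sum_{i\notin A}\big(q_s(A\cup\{i\})-q_{s+s'}(A\cup\{i\})\big)\\
&\le Cs'\sum_{i\notin A}(W(A)+1/a_i)\,q_s(A\cup\{i\}).
\end{align*}
By (b), this is at most $Cs'(1+W(A))\pi_s(A)$.

(e) Since $3b<1$, for $\vartheta=C(1+T')$ with $C$ large we have $\vartheta\ge u+b(T'+3\vartheta+3a_*)$. If $\vartheta<S_i<\vartheta+a_i$ for all $i\in A$, then $H_0\supseteq A$. As $f(x)\ge ce^{-Cx}$, it follows that $q_0(A)\ge\E[e^{-C(1+T')W(A)}]$. Now use (b) and the bound $\E[e^{-yF}]\ge(1+y)^{-C}$, which holds for all $y\ge0$ because $\E[F]<\infty$ and $f(0)>0$.
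\end{proof}

We apply the lemma at a receiver $v$ to the family $(a_{xv})_{x\ne v}$, writing $W_v$ and $\bar a_v$ for $W$ and $\bar a$. By (a),
\begin{equation}\label{edgetail}
\P(x\in H(v)\mid X)\le Ce^{-c|x-v|^\alpha}.
\end{equation}
An additional point $x$ acts on the other signals at $v$ by raising $s$ from $0$ to $bS_{xv}$, and it is not heard if $S_{xv}\le u$. The latter event has probability at least $e^{-Ca_{xv}}$. Hence (d) and Jensen's inequality give, for $A\subset X$,
\begin{equation}\label{insert}
\P(H(v)=A\mid X\cup\{x\})\ge e^{-Ca_{xv}(1+W_v(A))}\,\P(H(v)=A\mid X).
\end{equation}

Recall that $\chi^2(\pi'|\pi)=\sum_A(\pi'(A)-\pi(A))^2/\pi(A)$.

\begin{lem}\label{lem-thin}
There are a constant $t\in(0,1)$ and laws $\tilde\pi_s$ on sets of at most $k$ indices, under which $A$ is contained in the random set with probability $t^{-|A|}q_s(A)$. Keeping each element of this set independently with probability $t$ gives the law $\pi_s$. Moreover,
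\begin{equation}\label{chi}
\chi^2(\tilde\pi_{s+s'}|\tilde\pi_s)+\chi^2(\pi_{s+s'}|\pi_s)\le Cs'^2e^{-c\bar a}.
\end{equation}
\end{lem}

\begin{proof}
Define
\[
\tilde\pi_s(A)=\sum_{B\supseteq A}(-1)^{|B\setminus A|}t^{-|B|}q_s(B)=t^{-|A|}\sum_{B\supseteq A}(1-1/t)^{|B\setminus A|}\pi_s(B).
\]
For $t$ close to $1$, Lemma~\ref{lem-receiver}(b) gives $\tilde\pi_s(A)\ge\pi_s(A)-(1/t-1)q_s(A)\ge cq_s(A)$. By M\"obius inversion, $\sum_{B\supseteq A}\tilde\pi_s(B)=t^{-|A|}q_s(A)$, so $\tilde\pi_s$ is a probability measure. Thinning multiplies these inclusion probabilities by $t^{|A|}$, and they determine the law.

By Lemma~\ref{lem-receiver}(c), the Cauchy--Schwarz inequality and $\sum_{B\supseteq A}q_s(B)\le2^kq_s(A)$,
\begin{align*}
\big(\tilde\pi_{s+s'}(A)-\tilde\pi_s(A)\big)^2&\le Cs'^2\Big(\sum_{B\supseteq A}W(B)q_s(B)\Big)^2\\
&\le Cs'^2\,\tilde\pi_s(A)\sum_{B\supseteq A}W(B)^2q_s(B).
\end{align*}
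Dividing by $\tilde\pi_s(A)$ and summing gives the bound $Cs'^2\,\E[W(H_s)^2]$, and Lemma~\ref{lem-receiver}(a) applies. The same computation with $t=1$ handles $\pi$.
\end{proof}

Thus we can construct $G$ in three stages. First sample $X$. Then sample independent sets $\tilde H(v)$ with the laws $\tilde\pi_0$, and let $\tilde G$ be the graph of mutual pairs. Finally, thin each $\tilde H(v)$ to obtain $H(v)$. \emph{Given $X$ and $\tilde H$, the graph $G$ is Bernoulli bond percolation on $\tilde G$ with parameter $t^2<1$.}

\subsection{A substitute for the Harris inequality}
For bounded $D$, a \emph{decreasing event of $G[D]$} is an event that depends only on the edge set of $G[D]$ and is preserved when edges are removed. Its complement is called \emph{increasing}.

\begin{prop}\label{prop-FKG}
For all $\eps>0$ and $j\ge1$ there is $\delta>0$ such that the following holds for every bounded Borel set $D$. If $j$ decreasing events of $G[D]$ each have probability at least $\eps$, then their intersection has probability at least $\delta$.
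\end{prop}

Equivalently, we have the \emph{square-root trick}: if a union of $j$ increasing events has probability greater than $1-\delta$, then one of them has probability greater than $1-\eps$.

\begin{proof}
Let $\mathcal D$ be a non-empty decreasing event, and put
\[
g=\sqrt{-\log\P(\mathcal D\mid X,\tilde H)}.
\]
Then $g^2\le C|X\cap D|$. We claim that $\Var(g)\le C_0$, where $C_0$ depends neither on $D$ nor on $\mathcal D$.

This implies the proposition. Indeed, if $\P(\mathcal D)\ge\eps$, then $g^2\le\log(2/\eps)$ with probability at least $\eps/2$. Therefore $\E[g]\le\sqrt{\log(2/\eps)}+\sqrt{2C_0/\eps}$. With probability at least $1/2$, all $j$ variables $g$ exceed their means by at most $\sqrt{2jC_0}$. On this event, Harris' inequality for the thinning bounds the conditional probability of the intersection from below by a constant.

We turn to the claim. For $v\in X\cap D$, let $g_v\le g$ be the value of $g$ when $\tilde H(v)$ is replaced by $\varnothing$, and let $\Delta_v=g^2-g_v^2$. Given $X$ and $\tilde H$, the events $\{H(v)=\varnothing\}$ are independent, with probabilities $p_v\ge(1-t)^k$. Conditioning further on $\mathcal D$ changes $p_v$ to $p_ve^{\Delta_v}$. The conditioned law has relative entropy $g^2$, and relative entropy with respect to a product measure dominates the sum of those of the marginals. By Pinsker's inequality, $2\sum_vp_v^2(e^{\Delta_v}-1)^2\le g^2$. Since $g-g_v\le\Delta_v/g$ when $g>0$, we obtain
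\begin{equation}\label{selfbound}
\sum_{v\in X\cap D}(g-g_v)^2\le C.
\end{equation}
The Efron--Stein inequality now gives $\Var(g\mid X)\le C$.

It remains to bound the variance of $\Phi(X)=\E[g\mid X]$. By the Poincar\'e inequality,
\[
\Var\Phi(X)\le\la\int\E\big[(\Phi(X\cup\{x\})-\Phi(X))^2\big]\,dx,
\]
where the expectation includes the power of $x$. With $g_x=g$ for $x\notin D$, write
\[
\Phi(X\cup\{x\})-\Phi(X)=\E[g-g_x\mid X\cup\{x\}]+\Psi(x),
\]
where $\Psi(x)=\E[g_x\mid X\cup\{x\}]-\Phi(X)$. The first term contributes at most $C$, by Jensen's inequality, the Mecke formula and \eqref{selfbound}.

To treat $\Psi$, fix $X$. The variable $g_x$ is the function $g$ for the configuration $X$, evaluated at the independent sets $\tilde H(v)\setminus\{x\}$. Comparing inclusion probabilities shows that such a set has law $\E[\tilde\pi_{bS_{xv}}]$. Write its density with respect to $\tilde\pi_0$ as $1+r_v$. Then $r_v$ is centred, and by \eqref{chi} and convexity, its $L^2$-norm is at most
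\[
\sigma_v(x)=C\ell(|x-v|)e^{-c\bar a_v}.
\]
If a unit square contains $j'$ points, then $\bar a_v\ge c(j'-1)$ for each of them. Hence $\sum_v\sigma_v(x)\le C$, uniformly in $X$ and $x$. Also $\int\sigma_v(x)\,dx\le C$.

Let $g=\sum_{J\subseteq X\cap D}g^J$ be the Hoeffding decomposition of $g$ in the variables $\tilde H(v)$, and put $\sigma_J(x)=\prod_{v\in J}\sigma_v(x)$. Then
\[
|\Psi(x)|=\Big|\sum_{J\ne\varnothing}\E\Big[g^J\prod_{v\in J}r_v\,\Big|\,X\Big]\Big|\le\sum_{J\ne\varnothing}\|g^J\|_2\,\sigma_J(x).
\]
We have $\sum_J\sigma_J(x)\le\exp(\sum_v\sigma_v(x))\le C$, and similarly $\sigma_J(x)\le C\sigma_v(x)$ for any $v\in J$. By the Cauchy--Schwarz inequality,
\[
\int\Psi(x)^2\,dx\le C\sum_{J\ne\varnothing}\|g^J\|_2^2\int\sigma_J(x)\,dx\le C\Var(g\mid X)\le C.\qedhere
\]
\end{proof}

\subsection{Uniqueness of the infinite cluster}
In this and the next two subsections we assume that $\tau\g<1/2$. By Lemma~\ref{lem-receiver}(b) and (e), given $X$, each set of at most three other points is a possible value of $H(v)$. Hence replacing finitely many $H(v)$ by such sets maps events of positive probability to events of positive probability. This allows us to adapt the argument of Burton and Keane \cite{BK89}.

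\begin{lem}\label{lem-unique}
Almost surely, $G$ has at most one infinite cluster.
\end{lem}

\begin{proof}
Suppose that, with positive probability, removing some non-empty finite set $V$ of vertices leaves at least three infinite clusters. Choose rays in three of them, with first vertices $v_i$ and second vertices $v_i'$, and choose $v\in V$. Set $H(v)=\{v_1,v_2,v_3\}$, $H(v_i)=\{v,v_i'\}$, and $H(w)=\varnothing$ for $w\in V\setminus\{v\}$. Then $v$ is a trifurcation, so trifurcations have positive intensity. But their number in $\Lambda_L$ is at most the number of edges leaving $\Lambda_L$, whose mean is $O(L)$ by \eqref{edgetail}. This is a contradiction.

By ergodicity, the number of infinite clusters is almost surely constant, and we have shown that it is at most two. Suppose it is two. Choose a ray in each, and set $H(v_1)=\{v_2,v_1'\}$ and $H(v_2)=\{v_1,v_2'\}$. By the first paragraph, removing $v_1$ and $v_2$ leaves just two infinite clusters, which contain the tails of the rays. So the new graph has exactly one infinite cluster, again a contradiction.
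\end{proof}

For $n>m$, let $\mathcal U(x)$ be the event that all vertices in $B_m(x)$ that are connected to the complement of $B_n(x)$ are connected to each other in $G[B_n(x)]$. By Lemma~\ref{lem-unique}, for fixed $m$,
\begin{equation}\label{U}
\P(\mathcal U(x))\to1\qquad\text{as }n\to\infty .
\end{equation}

\subsection{Crossing paths are connected}\label{sec-glue}
Let $r>m\ge1$ and $Z\subset\partial\Lambda_r$. An \emph{arm to $Z$ in $\Lambda_r$} is a self-avoiding path in $G$ with the following properties. It starts in $B_m(o)$, all its vertices but the last lie in $\Lambda_r$, the last lies in $\Lambda_{2r}\setminus\Lambda_r$, and its last edge meets $Z$.

For $n\ge10m$ and $0\le y\le3n$, put $o'=(2n,y)$ and
\[
O=B_m(o),\quad O'=B_m(o'),\quad Q=\Lambda_{3n},\quad Q'=o'+\Lambda_n,\quad D=\Lambda_{6n}.
\]
Let $Z\subseteq\{3n\}\times[0,3n]$ be a segment of length at least $1$. In this subsection, arms are arms to $Z$ in $Q$, and connections are taken in $G[D]$. Let $\mathcal C$ be the event that there is an arm, and that every arm meets, at some point of $Q'$, an edge that is connected to $O'$.

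\begin{prop}\label{prop-glue}
For every $\eps>0$ there are $\delta>0$ and $n_0$, not depending on $m,y,Z$, such that for $n\ge n_0$,
\[
\P(\mathcal C)>1-\delta\quad\Longrightarrow\quad\P(O\leftrightarrow O')>1-\eps .
\]
\end{prop}

Give the points of $X$ independent uniform labels. Let $\Gamma$ be the arm whose sequence of labels is lexicographically smallest. Let $\mathcal E$ be the event that an arm exists and $O\not\leftrightarrow O'$. On $\mathcal E$, let $K$ be the number of edges that are connected to $O'$ and meet $\Gamma$ at a point of $Q'$. Note that $\mathcal E\cap\{K=0\}\subseteq\mathcal C^{\rm c}$. The proof has five steps. The first shows that $K$ is large on $\mathcal E$, and the others that it has bounded mean.

\begin{step}
There are many crossings.
\end{step}
Condition on $X$, the labels, $\tilde H$, and the states of all edges of $\tilde G[D]$ that touch the clusters meeting $O$. This determines $\mathcal E$ and $\Gamma$. The other edges of $\tilde G[D]$ are still independently open with probability $t^2$. Call such an edge \emph{crossing} if it meets $\Gamma$ at a point of $Q'$, and reveal all non-crossing edges. Suppose that exactly $j$ crossing edges have an endpoint connected to $O'$ by open non-crossing edges. Then $K$ is at least the number of open ones among them, and $K=0$ if all $j$ are closed.

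Given $K_0\ge1$, choose $j_0$ such that a binomial variable with parameters $j_0$ and $t^2$ is at most $K_0$ with probability at most $1/K_0$. Distinguishing $j\ge j_0$ from $j<j_0$, we obtain
\begin{equation}\label{few}
\P(\mathcal E,\,K\le K_0)\le1/K_0+(1-t^2)^{-j_0}\,\P(\mathcal C^{\rm c}).
\end{equation}

\begin{step}
The radius of the modification.
\end{step}
From now on, a \emph{configuration} consists of $X$, with its labels, and the sets $H(v)$ for $v\in X\cap D$. Give $v\in X$ the \emph{weight} $w_v=1+W_v(H(v))$ if $v\in D$, and $w_v=1$ otherwise. By Lemma~\ref{lem-receiver}(a), there are constants $c_1$ and $C_1$ with $\E[e^{c_1w_v}\mid X]\le C_1$. Fix $M$ with $c_1M\ge\la\pi C_1+1$, and put $w(z,R)=\sum_{v\in X\cap B_R(z)}w_v$. Then
\begin{equation}\label{gain}
\begin{gathered}
\P(w(z,R)>MR^2\mid X)\le e^{-c_1MR^2}C_1^{|X\cap B_R(z)|},\\
\E\big[e^{-c_1MR^2}C_1^{|X\cap B_R(z)|}\big]\le e^{-(\la\pi+1)R^2}.
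\end{gathered}
\end{equation}
For $z\in\Z^2$, let $R(z)$ be the largest integer $R\ge R_0$ with $w(z,R)>MR^2$, or $R_0$ if there is none. The integer $R_0\ge2$ is fixed below. By \eqref{gain}, the event $\mathcal T$ that $R(z)\le n/10$ for all $z\in\Z^2\cap\Lambda_{7n}$ has probability $1-o(1)$ as $n\to\infty$.

Suppose that $R(z)=R$, and write $B=B_R(z)$. The total weight in $B$ is at most $M(R+1)^2$. An endpoint of an edge of length $r$ has weight at least $cr^\alpha$. So every edge with an endpoint in $B$ has length at most $h-2$, where
\[
h=C_2R^{2/\alpha}+2
\]
and $C_2$ does not depend on $R_0$. Since $\alpha>2$, we can fix $R_0$ such that $2h\le R$ for all $R\ge R_0$. From here on, constants may depend on $M$ and $R_0$.

By the maximality of $R$, for every integer $j\ge1$,
\[
w(z,R+j)-w(z,R)\le M\big((R+j)^2-R^2\big)+MR_0^2\le C(Rj+j^2).
\]
Call a point of $X\setminus B$ \emph{near} if it is within distance $2h$ of $B$, and \emph{far} otherwise. Summing over dyadic distances and using $h^\alpha\ge cR^2$, we get
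\begin{equation}\label{tame}
\sum_{v\text{ near}}w_v\le CRh,\qquad\sum_{v\text{ far}}w_v\dist(v,B)^{-\alpha}\le CRh^{1-\alpha}\le Ch/R.
\end{equation}

For $R_0\le R\le n/10$ and $z\in\Z^2$ with $\dist(z,Q')\le R$, let $\mathcal F_{z,R}$ be the event that $\mathcal E$ occurs, $R(z)=R$, and $B$ contains both a vertex of $\Gamma$ and a vertex connected to $O'$. For such $z$ and $R$, the disc $B_{2R}(z)$ lies in $D$ and is disjoint from $O$.

Consider an edge counted by $K$ and an edge of $\Gamma$ that it meets in $Q'$. Choose $z\in\Z^2$ within distance $1$ of an endpoint of the longer of the two. Then both edges lie in $B_{R(z)}(z)$. Since degrees are bounded,
\begin{equation}\label{Kbound}
\E[K;\,\mathcal E\cap\mathcal T]\le C\sum_{z,R}R^2\,\P(\mathcal F_{z,R}).
\end{equation}

In any configuration with an arm, define the \emph{contact vertex} as the first vertex of $\Gamma$ that lies in $O'$ or is joined to $O'$ by a path having no other vertex on $\Gamma$, if there is one. Let $\mathcal G_{z,R}$ be the event that the contact vertex exists and lies in $B_{2R}(z)$. In the remaining steps we prove that
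\begin{equation}\label{surgery}
\P(\mathcal F_{z,R})\le\exp(-R^2+CRh\log R)\,\P(\mathcal G_{z,R}).
\end{equation}
This implies the proposition. Indeed, $\sum_z\P(\mathcal G_{z,R})\le CR^2$ and $h\log R=o(R)$, so the sum in \eqref{Kbound} is bounded by a constant. Together with \eqref{few},
\[
\P(O\not\leftrightarrow O')\le C/K_0+\big(1+(1-t^2)^{-j_0}\big)\P(\mathcal C^{\rm c})+\P(\mathcal T^{\rm c}).
\]
It remains to choose first $K_0$, and then $\delta$ and $n_0$.

\begin{step}
The modification.
\end{step}
Take a configuration in $\mathcal F_{z,R}$. We refer to its vertices and edges as \emph{old}, and select up to three vertices outside $B$.
\begin{itemize}
\item Let $v_1$ be the vertex of $\Gamma$ just before its first vertex in $B$, and let $v_1'$ be the predecessor of $v_1$.
\item If the last edge of $\Gamma$ has no endpoint in $B$, let $v_2$ be the vertex of $\Gamma$ just after its last vertex in $B$, and let $v_2'$ be the successor of $v_2$. Otherwise, let $\zeta$ be the midpoint of a unit subsegment of $Z$ closest to $z$.
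\item Take a path from $O'$ to $B$, stopped at its first vertex in $B$. If it has at least one edge, let $v_3$ be its last vertex outside $B$, and let $v_3'$ be the predecessor of $v_3$, if there is one. Otherwise, let $\zeta'$ be the point of $O'$ closest to $z$.
\end{itemize}
The vertices $v_i$ are distinct and near.

Delete all points of $B$, and remove them from all sets $H(v)$. We call the result the \emph{reduced configuration}. Next we insert two chains of new points, the \emph{relays}, one in each of the following \emph{cells}. On a segment of length $r$ we always use $\lceil r\rceil+1$ equally spaced points, including both ends.

The cells of the \emph{main chain} are the unit discs around such points on the segment from $v_1$ to $v_2$, intersected with $Q$. If $v_2$ is not defined, we use the segment from $v_1$ to $\zeta-(1/2,0)$ instead, and append the discs of radius $1/10$ around $\zeta-(1/2,0)$ and $\zeta+(1/2,0)$. The cells of the \emph{side chain} are the unit discs along the segment from $v_1$ to $v_3$. If $v_3$ is not defined, we use the segment from $v_1$ to $\zeta'$, and intersect the last cell with $O'$. There are at most $CR$ cells. Each has area at least $c$ and lies within distance $h$ of $B$, and each unit disc meets at most $C$ of them.

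We link consecutive relays in each chain. We link the first main relay to $v_1$ and to the first side relay. We link the last main relay to $v_2$ and the last side relay to $v_3$, when these are defined. Each relay hears exactly the points linked to it, so at most three. Each $v_i$ hears exactly $v_i'$ and its relay. All other sets $H(v)$ remain as in the reduced configuration. Finally, we require that the second main relay has a smaller label than the first side relay.

\emph{We claim that the new configuration belongs to $\mathcal G_{z,R}$.} Every edge between old vertices is old. There is a new arm that follows $\Gamma$ up to $v_1$, then the main chain, and then $\Gamma$ from $v_2$ onwards if $v_2$ is defined. Let $\Gamma^*$ be the smallest new arm. Its first vertex is old.

Suppose that $\Gamma^*$ deviates from $\Gamma$ at or before the position of $v_1$. Then it has the smaller label at the first deviation. It must contain a relay, since otherwise it is an old arm smaller than $\Gamma$. Its first relay is preceded by $v_1$ or $v_2$, because $v_3$ was not connected to $O$. So before reaching a relay, $\Gamma^*$ meets the part of $\Gamma$ from $v_1$ onwards. Follow $\Gamma^*$ until the first such meeting, and then follow $\Gamma$. This gives an old arm with the same first deviation, contradicting the minimality of $\Gamma$.

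Hence $\Gamma^*$ follows $\Gamma$ up to $v_1$. By the choice of $H(v_1)$ and of the labels, it then runs through the whole main chain. After that it stays in the old cluster of $\Gamma$. A path from $O'$ can enter this old cluster only from a main relay. So the contact vertex is not an old vertex. It exists, because the side chain joins the first main relay to $O'$ outside $\Gamma^*$. Thus it is a relay, and the claim follows.

\begin{step}
The gain from emptying the ball.
\end{step}
Let $\nu$ be the law of the configuration conditioned on $X\cap B=\varnothing$. Let $\mathcal H$ be the set of reduced configurations arising from $\mathcal F_{z,R}$. All of them satisfy \eqref{tame}. We show that
\begin{equation}\label{empty}
\P(\mathcal F_{z,R})\le\exp\big(-(\la\pi+1)R^2+CRh\big)\,\nu(\mathcal H).
\end{equation}
Fix $X$ with $|X\cap B|\le M(R+1)^2$. For $v\notin B$, let $\pi_s$ refer to the family $(a_{xv})_{x\in X\setminus(B\cup\{v\})}$. Then $H(v)\setminus B$ has law $\E[\pi_s]$, where $s=b\sum_{x\in X\cap B}S_{xv}$, and $\E[s]\le CR^2\dist(v,B)^{-\alpha}$. By Lemma~\ref{lem-receiver}(d), the ratio of $\E[\pi_s(A)]$ to $\pi_0(A)$ is at most $C$ for near $v$. For far $v$ it is at most $1+CR^2(1+W_v(A))\dist(v,B)^{-\alpha}$. For a reduced configuration in $\mathcal H$, the product of these ratios is at most $e^{CRh}$ by \eqref{tame}.

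If $R>R_0$, then $\mathcal F_{z,R}$ also requires $w(z,R)>MR^2$. Given $X$, this event is independent of the reduced configuration. We bound its probability by \eqref{gain} and integrate over $X\cap B$, which is independent of $X\setminus B$. This gives \eqref{empty}. For $R=R_0$, the factor $e^{-(\la\pi+1)R^2}$ is a constant, and \eqref{empty} holds as well.

\begin{step}
The cost of the relays.
\end{step}
For each element of $\mathcal H$, fix one choice of the vertices $v_i,v_i'$ and of the cells that arises from a configuration in $\mathcal F_{z,R}$. Given $X\setminus B$, group together the elements with the same choices that differ only in the sets $H(v_i)$. The elements of one group have the same modifications. Their total conditional $\nu$-probability is at most the product, over all $v$ other than the $v_i$, of the probabilities of the sets $H(v)$. We compare this product with the conditional probability of the modified sets, given the old points outside $B$ and the relays.

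By the properties of the cells, $\sum_{x\text{ relay}}\ell(|x-v|)$ is at most $C$ for every $v$, and at most $CR\dist(v,B)^{-\alpha}$ for far $v$. There are three types of receivers.
\begin{itemize}
\item Old receivers other than the $v_i$ keep their sets. By \eqref{insert} and \eqref{tame}, together they lose a factor of at most $\exp(C\sum_vw_v\sum_{x\text{ relay}}\ell(|x-v|))\le e^{CRh}$.
\item A relay $x$ hears at most three points, all at bounded distance. By Lemma~\ref{lem-receiver}(e), this has probability at least $e^{-C(1+\bar a_x)}$. By \eqref{tame}, the sum of $1+\bar a_x$ over all relays is at most $CRh$.
\item The new set $A$ of $v_i$ satisfies $W_{v_i}(A)\le w_{v_i}+C\le CRh$. In Lemma~\ref{lem-receiver}(e), the near points and the relays contribute at most $CRh\log R$ to the sum. The far points contribute at most $CRh\cdot h/R$. So $A$ has probability at least $e^{-CRh\log R}$.
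\end{itemize}

Now apply the Mecke formula to the ordered list of relays. Integrating over the cells and the labels gives a factor of at least $e^{-CR}$. The event that $B$ contains no other point has probability $e^{-\la\pi R^2}$. Finally, a modified configuration has at most $CR^2$ points within distance $h$ of $B$. So the two chains and the $v_i$ can be designated in it in at most $e^{CR\log R}$ ways, and this designation determines the group. Since all modified configurations lie in $\mathcal G_{z,R}$,
\[
\nu(\mathcal H)\le\exp(\la\pi R^2+CRh\log R)\,\P(\mathcal G_{z,R}).
\]
Together with \eqref{empty}, this proves \eqref{surgery}, and hence Proposition~\ref{prop-glue}.\qed

\subsection{Connecting two discs}\label{sec-seeds}
\begin{prop}\label{prop-seeds}
Let $\theta(\la,\g)>0$ and $\eps>0$. For every sufficiently large $m$, there are arbitrarily large $n$ and numbers $r=r(n)\in[2n,4n]$ such that, whenever $|x-x'|=r$,
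\[
\P\big(B_m(x)\leftrightarrow B_m(x')\text{ in }G[B_{9n}(x)]\big)>1-\eps .
\]
\end{prop}

\begin{proof}
Let $\delta$ be as in Proposition~\ref{prop-glue}. For an interval $I\subseteq[0,n]$, let $p_n(I)$ be the probability of an arm to $\{n\}\times I$ in $\Lambda_n$. Below, \emph{likely} means that the probability is as close to $1$ as we wish, once $m$ is large and $n$ is large depending on $m$.

By ergodicity, it is likely that $B_m(o)$ meets an infinite cluster. By \eqref{edgetail}, an arm to $\partial\Lambda_n$ is therefore likely. The square-root trick for the eight half-sides and symmetry show that $p_n([0,n])$ is close to $1$. Almost surely, no edge passes through a given point. So by continuity there is $\beta_n\in[0,n]$ with $p_n([0,\beta_n])=p_n([\beta_n,n])$. By the square-root trick, this common value is close to $1$.

Only finitely many edges meet a given segment of length $4$, by \eqref{edgetail}. So by the thinning construction, with positive probability none does. Hence $4\le\beta_n\le n$ for all large $n$. It follows that $\beta_{3n}\le4\beta_n$ for arbitrarily large $n$, and we take such an $n$.

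Split $\{3n\}\times[0,\beta_{3n}]$ into four equal segments. By the square-root trick, an arm in $\Lambda_{3n}$ to one of them, say $Z$, is likely. The length of $Z$ lies between $1$ and $\beta_n$. Let $(3n,y)$ be its midpoint, and use the notation of Section~\ref{sec-glue}. By translation and reflection, it is likely that $Q'$ contains arms from $O'$ to both of the segments $\{3n\}\times(y\pm[\beta_n,n])$. By \eqref{U}, these two arms are likely to be connected within $Q'$.

In that case, edges connected to $O'$ contain a simple arc in $Q'$ that has one endpoint above $Z$ and one below $Z$ on the line $\{3n\}\times\R$, and otherwise lies to the left of this line. An arm from $O$ starts outside $Q'$ and stays to the left of this line until it reaches $Z$. By the Jordan curve theorem it meets the arc. Thus $\P(\mathcal C)>1-\delta$, and Proposition~\ref{prop-glue} applies. Put $r=|o'|$, and use $\Lambda_{6n}\subset B_{9n}(o)$ and the invariance of $G$ under isometries.
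\end{proof}

\subsection{The finite-size criterion}
We now let the parameters vary. Fix $m,n,r$, and for $v\in X$ put
\[
\far_v=\sum_{x\colon|x-v|>n}S_{xv},\qquad J=\la\,\E[P]\,\E[F]\int_{|x|>n}\ell(|x|)\,dx+n^{-\alpha/2}.
\]
Let $H^-(v)$ be the set of $x\in X\cap B_n(v)$ with $S_{xv}>u+b(T_v-\far_v+J)$, and let $G^-$ be the graph of mutual pairs. If $\far_v\le J$, then $H^-(v)\subseteq H(v)$.

Call a site $x\in r\Z^2$ \emph{good} if $\mathcal U(x)$ holds for $G^-$, and $B_m(x)$ is connected in $G^-[B_{9n}(x)]$ to $B_m(x')$ for each of the four neighbouring sites $x'$. This depends only on the points in $B_{10n}(x)$ and the fading between them. Call $x$ \emph{safe} if $\far_v\le J$ for all $v\in X\cap B_{9n}(x)$, and \emph{fine} if it is good and safe. Since $r-m>n$, the connections along a path of fine sites are joined to each other by the events $\mathcal U(x)$, and all of them are present in $G$.

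\begin{prop}\label{prop-crit}
Let $\theta(\la,\g)>0$, $\tau\g<1/2$ and $\eta>0$. For every sufficiently large $m$, there are arbitrarily large $n$, with $r\in[2n,4n]$, such that the following hold.
\begin{enumerate}
\item[(i)] The laws of $(X,(H(v))_{v\in B_{9n}(o)})$ and $(X,(H^-(v))_{v\in B_{9n}(o)})$ have total variation distance at most $\eta$.
\item[(ii)] For all parameters in a neighbourhood of $(\la,\g)$ and all $j\ge1$, the probability that $j$ given sites all fail to be fine is at most $\eta^j$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By \eqref{edgetail}, with probability $1-o(1)$ no point of $B_{9n}(o)$ hears a point at distance greater than $n$. Condition on $X$ and on all signals over distances greater than $n$. The sets $H(v)\cap B_n(v)$ are then independent with laws $\pi_{b\far_v}$, and the sets $H^-(v)$ are independent with laws $\pi_{bJ}$. Here $\pi$ refers to the points within distance $n$ of $v$. The squared Hellinger distance is bounded by $\chi^2$ and is subadditive over products. So by \eqref{chi}, the squared total variation distance is at most $C\sum_v(\far_v-J)^2$. The mean of this sum is at most
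\[
Cn^2(n^{2-2\alpha}+n^{-\alpha}),
\]
which tends to $0$ because $\alpha>2$.

(ii) Let $\delta>0$. By Proposition~\ref{prop-seeds}, \eqref{U} and the proof of (i), we can choose $m,n,r$ such that a site is good with probability greater than $1-\delta$. This probability is continuous in $(\la,\g)$, since it involves a bounded region and almost surely none of the defining inequalities is an equality. So the bound persists in a neighbourhood of $(\la,\g)$, on which we may assume the intensity to be at most $2\la$.

Next take $j$ sites at mutual distances greater than $20n$. Their goodness events are independent. To estimate safety, fix a point $v_i$ within distance $9n$ of the $i$-th site, and put
\[
\vartheta=n^{\alpha-1},\qquad\varphi(x)=\vartheta\sum_{i=1}^j\ell(|x-v_i|)\,\mathbf 1\{|x-v_i|>n\}.
\]
The $v_i$ are at distance at least $2n$ from each other, so $\varphi\le C/n$. Also $\int\varphi\le Cjn$. Add the $v_i$ to $X$; their signals at each other contribute at most $Cj$ to the next estimate. For large $n$ and intensity $\la'\le2\la$, the Laplace functional of the PPP gives
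\begin{align*}
\log\E\exp\Big(\vartheta\sum_i\far_{v_i}\Big)&\le\la'\int\big(\E[P]\,\E[F]\,\varphi+C\varphi^2\big)+Cj\\
&\le j\vartheta(J-n^{-\alpha/2})+Cj.
\end{align*}
By the Mecke formula and Markov's inequality, the probability that none of the $j$ sites is safe is at most
\begin{equation}\label{unsafe}
\big(Cn^2\exp(-n^{\alpha/2-1})\big)^j\le\delta^j
\end{equation}
for large $n$.

Any $j$ sites contain at least $j/121$ sites at mutual distances greater than $20n$. If none of these is fine, then at least half of them are not good or at least half are not safe. Taking $\delta$ small proves (ii).
\end{proof}

For small $\eta$, the Peierls argument gives two consequences of (ii). The origin belongs to an infinite path of fine sites with probability at least $1-C\eta$. Likewise, any two sites of a square in $r\Z^2$ are joined by a path of fine sites in that square with probability at least $1-C\eta$. Indeed, in either case failure requires, for some $j\ge1$, a $*$-connected set of $j$ non-fine sites within $2j$ steps of one of the given sites, and there are at most $C^j$ such sets.

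\subsection{Proof of Theorem~\ref{thm-open}}
If $\tau\g\ge1/2$, then $k\le2$, so $\tilde G$ is a disjoint union of paths and cycles. Bernoulli percolation with parameter $t^2<1$ on such a graph has no infinite cluster. This is the analogue of \cite[Theorem 2.2]{JT22}. If $\theta(\la,\g)>0$, Proposition~\ref{prop-crit} therefore applies. It gives an infinite path of fine sites with positive probability, and so an infinite cluster of $G$, for all parameters near $(\la,\g)$. This proves openness.

That the set is non-empty follows as in \cite{DF06}. Call a unit square \emph{rich} if it contains a point, and all points in the surrounding $3\times3$ block are connected within that block by pairs with $\min\{S_{xv},S_{vx}\}>2\tau N_o$. Given $X$, each pair in the block has this property independently with probability at least $c$. So for large $\la$, rich squares form a finite-range dependent field of density close to $1$. Fix such a $\la$. The argument for \eqref{unsafe}, with $T_v$ in place of $\far_v$ and a small constant $\vartheta$, bounds by $(Ce^{-cT_0})^j$ the probability that $j$ well-separated blocks each contain a point with $T_v>T_0$. For large $T_0$, the Peierls argument gives an infinite path of rich squares whose blocks contain no such point. For $\g\le N_o/T_0$, this yields an infinite cluster of $G$.\qed

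\subsection{Proof of Theorem~\ref{thm-cont}}
Let $V_R$ be the set of points of $X$ that are connected in $G$ to a point at distance greater than $R$, and let $\la\theta_R$ be its intensity. Then $\theta_R\downarrow\theta$ as $R\to\infty$. Couple the PPPs monotonically, and let $(\la',\g')\to(\la,\g)$. Almost surely, the points in each bounded set are eventually constant and each $T_v$ converges. At each $v$ only finitely many signals exceed $u/2$, and there are no ties, so each $H(v)$ is eventually constant. Membership in $V_R$ depends on finitely many of these sets. By dominated convergence $\theta_R$ is continuous, and hence $\theta$ is upper semicontinuous.

Lower semicontinuity needs to be checked only where $\theta(\la,\g)>0$. Take $m\ge2$ and $n$ as in Proposition~\ref{prop-crit}. Let $\xi$ be the number of points in $[0,1]^2$ that are connected in $G^-$ to the complement of $B_n(o)$. By (i) and the Cauchy--Schwarz inequality, $\E[\xi]\ge\la\theta(\la,\g)-C\sqrt\eta$ at $(\la,\g)$. Also, $\E[\xi]$ is continuous in the parameters. If the origin belongs to an infinite path of fine sites, then all points counted by $\xi$ lie in an infinite cluster of $G$. Hence $\la'\theta(\la',\g')\ge\la\theta(\la,\g)-C\sqrt\eta$ for all $(\la',\g')$ close to $(\la,\g)$. Since $\eta$ is arbitrary, the theorem follows.\qed

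\subsection{Proof of Theorem~\ref{thm-giant}}
We begin with the upper bound. Define $V_R^L$ like $V_R$, but for $G_L$. As the window of interferers increases to $\R^2$, each $H(v)$ is eventually constant, as in the previous proof. By the Mecke formula, the symmetric difference of $V_R^L$ and $V_R\cap\Lambda_L$ therefore has expected size $o(L^2)$. By the ergodic theorem, $|V_R^L|/(\la|\Lambda_L|)\to\theta_R$ in probability. A cluster of $G_L$ that is not contained in $V_R^L$ lies in a disc of radius $R$, and with high probability all such clusters have size $o(L^2)$. Letting $R\to\infty$, we obtain
\[
n_1(L)+n_2(L)\le(\theta+o(1))\la|\Lambda_L|\qquad\text{in probability}.
\]

It remains to bound $n_1(L)$ from below when $\theta>0$. Removing interferers preserves edges, so $G_L$ contains $G[\Lambda_L]$. Fix $\eta$, and choose $m,n,r$ as in Proposition~\ref{prop-crit}. For a site $x$, let $\mathcal I(x)$ be the following event: $\mathcal U(x)$ holds for $G$, the disc $B_m(x)$ meets the infinite cluster, and all points of the infinite cluster in the cell $x+[-r/2,r/2)^2$ are connected within $B_R(x)$. By Lemma~\ref{lem-unique} and \eqref{U}, we can take $m$, $n$ and then $R$ so large that $\P(\mathcal I(x))\ge1-\eta$.

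Consider the square of sites in $\Lambda_{L-R-9n}$. Suppose that $x\ne o$ is joined to $o$ by a path of fine sites in this square, and that $\mathcal I(x)$ occurs. Then all points of the infinite cluster in the cell of $x$ belong to one cluster of $G[\Lambda_L]$, and this cluster does not depend on $x$. For each $x$, these conditions fail with probability at most $C\eta$. By the Cauchy--Schwarz inequality, the expected number of points of the infinite cluster that lie in $\Lambda_L$ but outside this one cluster is at most $(C\sqrt\eta+o(1))L^2$. By the ergodic theorem, the infinite cluster has $(\theta+o(1))\la|\Lambda_L|$ points in $\Lambda_L$. Since $\eta$ is arbitrary, $n_1(L)\ge(\theta-o(1))\la|\Lambda_L|$ in probability.\qed

\end{document}
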